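# The Imitation Process, Rare Mutations and the Response Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite populations that learn an asymmetric game by imitation are usually analysed through the *rare-mutation approximation*, a Markov chain on pure profiles which also underlies α-rank. How rare the mutations must be has been determined for one population with two strategies, but not for asymmetric games. We settle this problem for pairwise imitation. In every game, populations of size $N$ spend almost all of their time at pure profiles if the mutation rate is below $c(\ln N/N)^2$. This order is sharp: in a $2\times3$ zero-sum game they spend almost none of their time there at rates between $C(\ln N/N)^2$ and $1/N$. Whether the approximation also weights the profiles correctly depends on the *response graph*. With one sink component, polynomially rare mutations suffice. With two, exponentially rare mutations can be necessary. The proofs rest on a finite-population form of volume preservation, which shows that imitation reaches a pure profile within $O(N)$ generations in every game.

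## 1 Introduction

How rare is a rare mutation? Suppose that each role in a game is filled by a population of $N$ agents, who copy one another's strategies and who try new ones at a small rate $\mu$. The stationary distribution of this process is a standard prediction of long-run play in economics and biology, but its state space is usually too large to compute with. The usual remedy is to let $\mu\to0$ (Fudenberg and Imhof, 2006; Veller and Hayward, 2016). Each mutant then dies out or takes over before the next appears, and the process reduces to an *embedded chain* on pure profiles. In multi-agent learning, this chain defines the α-rank method (Omidshafiei et al., 2019).

That limit is taken with $N$ fixed. To apply it to a large population, we need to know for which $\mu=\mu_N$ the following properties hold as $N\to\infty$.

1. (**Purity**) The process spends almost all of its time in states where each population uses a single strategy.
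2. (**Accuracy**) Its stationary distribution is close, in total variation, to that of the embedded chain.

The second property implies the first. Wu et al. (2012) answered the question for one population with two strategies. If the game has a stable mixed equilibrium then $\mu$ must be exponentially small, and otherwise $\mu\ll1/(N\ln N)$ is enough. Asymmetric games have no asymptotically stable interior equilibria under the replicator dynamic, so it is tempting to carry the second bound over to them (see Lim, 2020). But several populations can cycle or move chaotically, and it has been unclear how long they remain mixed.

We take our approach from Biggar and Shames (2023), who proved that the replicator always has sink chain components. Their argument has three steps. Volume preservation forbids an attractor inside any subgame. Induction over subgames then leads to a pure profile. From there, the response graph determines where play can go. We show that each step has a quantitative counterpart in a finite population. Our subject is therefore **the range of mutation rates in which the response graph governs the imitation process.**

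### 1.1 Contributions

We first prove that *without mutation, imitation reaches a pure profile in expected time $O(N)$, in every game and from every state* (Theorem 4.1). A slightly weaker bound, of order $N\ln N$, holds with an explicit constant that is independent of the payoffs and of the strength of selection.

We then show that *the threshold for Purity is of order $(\ln N/N)^2$*. Every game has the property below this threshold (Theorem 5.2), and a simple zero-sum game with an outside option loses it above (Theorem 5.3). In particular, the bound $1/(N\ln N)$ is false for asymmetric games.

Accuracy depends on the sink components of the response graph. *If there is only one, polynomially rare mutations suffice*, and in strict games the same rate $c(\ln N/N)^2$ does (Theorem 5.4). *If there are two, the embedded chain can select the wrong equilibrium unless $\mu$ is exponentially small* (Proposition 5.5).

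Finally, we deduce that imitation with $\mu=N^{-2}$ finds a pure Nash equilibrium of any weakly acyclic game in $O(N)$ generations (Corollary 6.1). Proofs omitted from the main text are given in the Appendix.

## 2 Related Work

The closest quantitative result is that of Wu et al. (2012), whose analysis concerns one-dimensional birth–death chains. Veller and Hayward (2016) establish the rare-mutation limit for asymmetric games at fixed population size, and caution that it best suits populations which are not too large. Lim (2020) asks how small $\mu$ must be in a two-population Moran model, adopts Purity as the criterion, and borrows the single-population bound. We know of no earlier bound covering all asymmetric games.

Volume preservation for the replicator is due to Eshel and Akin (1983). Vlatakis-Gkaragkounis et al. (2020) used it to find pure profiles in attractors, and Biggar and Shames (2023) connected these to the sink components of the response graph. Biggar and Papadimitriou (2025) showed that the resulting correspondence is not one-to-one. These results concern deterministic flows and give no time scales.

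Finite populations stay near an attractor of their mean dynamic for an exponentially long time (Benaïm and Weibull, 2003). Traulsen et al. (2005) and Claussen (2007) compared update rules in a cyclic $2\times2$ game, and Czyzowicz et al. (2015) proved polynomial absorption times for Lotka–Volterra population protocols. That the order of limits can affect equilibrium selection is familiar from Binmore and Samuelson (1997). The mechanism in Proposition 5.5 is a form of stochastic tunnelling (Iwasa et al., 2004).

Our estimates adapt methods for diffusions with incompressible drift. Such a drift cannot lower the principal eigenvalue, and exit times have bounds independent of it (Berestycki et al., 2010; Iyer et al., 2010). We use Nash's energy argument and the level-set method of De Giorgi and Stampacchia, with the neutral estimate supplied by the coalescent (Kingman, 1982).

## 3 Preliminaries

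A game has players $p=1,\dots,P$, finite strategy sets $S_p$ with at least two elements, and payoffs $u_p:Z\to\mathbb R$, where $Z=\prod_pS_p$ is the set of *pure profiles*. We put $d=\sum_p(|S_p|-1)$.

The *response graph* has an arc $z\to z'$ whenever $z$ and $z'$ differ in the strategy of just one player $p$ and $u_p(z')\ge u_p(z)$. The arc is *strict* if this inequality is strict, and the game is *strict* if all its arcs are. A *sink component* is a strongly connected component with no outgoing arc.

The letters $c$ and $C$ denote positive constants which may change from line to line. They may depend on the game and the imitation rule, but not on $N$, $\mu$ or the initial state.

### 3.1 The Imitation Process

Each player is represented by $N\ge2$ agents. A state $n$ lists the number $n^p_a$ of agents in population $p$ who use strategy $a$, and $x=n/N$ is the corresponding mixed profile. The expected payoff $U^p_a$ of $a$ against $x$ depends only on the *other* populations. We drop the index $p$ when it is clear.

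An *imitation rule* is a non-decreasing, continuously differentiable function $f:\mathbb R\to(0,1)$ with $f(\Delta)+f(-\Delta)=1$ and $f'(0)>0$. The standard example, used in α-rank, is the Fermi rule $f(\Delta)=1/(1+e^{-\alpha\Delta})$. A rule which is linear on the range of payoff differences has the replicator as its mean dynamic. We let $\rho>0$ be the least value of $f$ on that range.

**Definition 3.1.** The *imitation process* is the continuous-time Markov chain in which, in each population and for each $a\ne b$, one agent switches from $a$ to $b$ at rate
$$\frac{n_an_b}{N}\,f(U_b-U_a)+\mu n_a .$$

Each agent thus considers copying another once per unit of time, which we call a *generation*. The total mutation rate is
$$\lambda=dN\mu$$
in every state. A state is *pure* if each population uses one strategy, and we identify the pure states with $Z$. For $\mu>0$ we write $\sigma$ for the stationary distribution.

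In the absence of further mutation, a single mutant with payoff advantage $\Delta$ takes over with probability $(1+r+\dots+r^{N-1})^{-1}$, where $r=f(-\Delta)/f(\Delta)$. The *embedded chain* $Q$ on $Z$ picks one of the $d$ possible mutants uniformly, and accepts it with this probability. We write $\nu$ for its stationary distribution. Observe that
$$Q(z,z')\ge \frac1{dN}\ \text{ on every arc},\qquad Q(z,z')\ge c\ \text{ on every strict arc}.\tag{1}$$
Purity means that $\sigma(Z)\to1$, and Accuracy that $\|\sigma-\nu\|_{TV}\to0$.

### 3.2 Faces and Volume

Let $\mu=0$, and write $\mathcal L$ for the generator. A *face* $F$ consists of all states with given supports $T_p\subseteq S_p$, so it is the interior of a subgame. We put $s_p=|T_p|$ and call $d_F=\sum_p(s_p-1)$ the dimension of $F$. If $d_F\ge1$, the process leaves $F$ at a time $\tau_F$ and enters a face of dimension $d_F-1$. On $F$ we define
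$$\pi(n)=\prod_p\frac{N}{\prod_{a\in T_p}n^p_a},\qquad \langle g,h\rangle=\sum_{n\in F}\pi(n)g(n)h(n).$$
This is the lattice version of the volume preserved by the replicator.

A *line* is obtained by choosing a state in $F$, a population $p$ and a pair $\{a,b\}\subseteq T_p$, and varying $n_b=i$ from $0$ to $M=n_a+n_b$ with $M$ and all other counts fixed. Its two ends lie outside $F$ and its other points lie in $F$. Each transition from a state of $F$ is a step along exactly one line.

The weight $w=\pi(n)n_an_b/N$ is constant on the inner points of a line. So are $f_+=f(U_b-U_a)$ and $f_-=1-f_+$, because the other populations do not change along it. Hence, writing $g_i$ for the value of $g$ at the $i$th point,
$$\langle h,\mathcal Lg\rangle=\sum_{\text{lines}}w\sum_{i=1}^{M-1}h_i\big[f_+(g_{i+1}-g_i)+f_-(g_{i-1}-g_i)\big].\tag{2}$$

**Lemma 3.2 (Volume preservation).** *If $g$ vanishes outside $F$, then in every game*
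$$\langle g,-\mathcal Lg\rangle=\mathcal E(g):=\frac12\sum_{\text{lines}}w\sum_{i=0}^{M-1}(g_{i+1}-g_i)^2 .$$

*Proof.* Since $g_0=g_M=0$, both $\sum_i g_i(g_i-g_{i+1})$ and $\sum_i g_i(g_i-g_{i-1})$ equal $\frac12\sum_i(g_{i+1}-g_i)^2$. Now use (2) and $f_++f_-=1$. ∎

The payoffs have disappeared from the right-hand side. We can therefore study $\mathcal E$ using the *neutral* generator $\mathcal L_0$, for which $f_\pm=\frac12$. By (2), $\mathcal L_0$ is symmetric on functions vanishing outside $F$.

## 4 The Fixation Theorem

In this section $\mu=0$, and $\tau$ is the time at which the process first reaches a pure state.

**Theorem 4.1 (Fixation).** *The following hold for every game, imitation rule and initial state.*

(a) *If the initial state lies in a face $F$ with $d_F\ge1$, then*
$$\mathbb P(\tau_F>t)\le N^{3d_F/2}e^{-\Lambda_Ft/N},\qquad\text{where }\Lambda_F=\sum_p\binom{s_p}{2}.$$
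*In all cases, $\mathbb E\tau\le dN(1+\frac32\ln N)$.*

(b) *For all $\theta>0$ we have $\mathbb E e^{-\theta\tau}\ge e^{-C\sqrt{\theta N}}$. Moreover $\mathbb E\tau\le CN$.*

*Proof of (a).* The function $\Pi(n)=\prod_p\prod_{a\in T_p}n^p_a$ is positive on $F$ and zero at the ends of lines. Each pair $\{a,b\}$ contributes $-\Pi/N$ to $\mathcal L_0\Pi$, so $\mathcal L_0\Pi=-\Lambda_F\Pi/N$. By the Perron–Frobenius theorem this is the top eigenvalue of $\mathcal L_0$ on $F$. Hence $\mathcal E(g)\ge\Lambda_F\langle g,g\rangle/N$ for all $g$ vanishing outside $F$.

Let $g_t(n)=\mathbb P_n(\tau_F>t)$. Lemma 3.2 gives $\frac{d}{dt}\langle g_t,g_t\rangle=-2\mathcal E(g_t)$, and so
$$\pi(n)g_t(n)^2\le\pi(F)e^{-2\Lambda_Ft/N}.$$
We have $\pi(n)\ge N^{-d_F}$. Writing $N=\sum_an^p_a$ in each numerator of $\pi$ gives
$$\pi(F)\le\prod_ps_p(1+\ln N)^{s_p-1}\le\big(2(1+\ln N)\big)^{d_F}\le N^{2d_F}.$$
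This proves the tail bound. As $\Lambda_F\ge d_F$, integrating it gives $\mathbb E\tau_F\le N(1+\frac32\ln N)$. The process passes through at most $d$ faces of positive dimension. ∎

The exponent $\Lambda_F/N$ is exact in the neutral game, so the order $N$ in (b) cannot be improved.

Part (b) says more than that fixation is fast on average. It bounds from below the chance of *unusually early* fixation, which is what we need when mutations may interrupt. Its proof applies (2) to the level sets of $-\ln\mathbb E_ne^{-\theta\tau_F}$. The payoff-dependent terms have a favourable sign, and what remains is an inequality for the neutral process. Induction over faces completes the argument.

## 5 Bounding the Mutation Rate using Fixation Times

Now let $\mu>0$. An *excursion* from $z\in Z$ starts with a mutation at $z$ and ends at the next pure state. Let $\ell(z)$ be its expected length and $\tilde Q(z,\cdot)$ the law of its endpoint, and let $\tilde\nu$ be the stationary distribution of $\tilde Q$. The process waits for a mean time $1/\lambda$ at every pure state, so the renewal–reward theorem gives
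$$\sigma(z)=\frac{\tilde\nu(z)}{1+\lambda\sum_{z'}\tilde\nu(z')\ell(z')}\qquad(z\in Z).\tag{3}$$

**Lemma 5.1.**

(a) *From any state, the expected time to reach $Z$ is at most $T^*:=CNe^{CN\sqrt\mu}$.*

(b) *Without further mutation, a single mutant dies out or takes over in expected time at most $C\ln N$.*

(c) *For every $z\in Z$, we have $\|\tilde Q(z,\cdot)-Q(z,\cdot)\|_{TV}\le C\lambda\ln N$ and $\ell(z)\le C(1+\lambda T^*)\ln N$.*

*Proof.* (a) Mutations arrive at rate $\lambda$ regardless of the state. By Theorem 4.1(b), the process reaches $Z$ before the next mutation with probability at least $\varrho=e^{-C\sqrt{\lambda N}}$, and one of these two events occurs in expected time at most $CN$. The largest expected hitting time $T$ therefore satisfies $T\le CN+(1-\varrho)T$. Finally, $\lambda N=dN^2\mu$.

(b) A face of dimension one is a single line with $w=1$. Apply (2) with $h=1$ and $g=\mathbb E\tau_F$, for which $\mathcal Lg=-1$. This gives $f_+g_1+f_-g_{N-1}=\pi(F)\le2(1+\ln N)$, and $f_\pm\ge\rho$.

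(c) By (b), a second mutation occurs during the excursion with probability at most $C\lambda\ln N$. Until it does, the excursion can be coupled with a step of $Q$. After it does, (a) applies. ∎

**Theorem 5.2 (Purity).** *For every game and rule there is $c>0$ such that $\sigma(Z)\to1$ whenever $0<\mu\le c(\ln N/N)^2$.*

*Proof.* By (3) and Lemma 5.1,
$$1-\sigma(Z)\le C\lambda(1+\lambda T^*)\ln N\le C(\ln N)^5N^{-1+C\sqrt c}.$$
This tends to zero if $c$ is small. ∎

The factor $e^{CN\sqrt\mu}$ in Lemma 5.1 is not an artefact of the proof. Consider the zero-sum game in which the column player receives $\beta$ times the following payoffs.

| | $X$ | $L$ | $R$ |
|---|---|---|---|
| row $0$ | $0$ | $1$ | $-3$ |
| row $1$ | $0$ | $-3$ | $1$ |

The column player either stays out ($X$) or pays a fee to play Matching Pennies. The response graph is strongly connected, since it contains the cycle of strict arcs
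$$(0,X)\to(0,L)\to(1,L)\to(1,X)\to(1,R)\to(0,R)\to(0,X).\tag{4}$$

**Theorem 5.3 (Sharpness).** *For every rule there are $\beta,C>0$ such that, in this game, $\sigma(Z)\to0$ whenever $C(\ln N/N)^2\le\mu\le1/N$.*

While all column agents stay out, the row population drifts neutrally. If it becomes too predictable, a mutant who enters the game can exploit it, and this pushes it back towards an even mixture. To fixate, the row population must cross the exploitable region before such a mutant succeeds. Heuristically, crossing in time $t$ has probability $e^{-cN/t}$, and avoiding mutants for that long has probability $e^{-c\lambda t}$. The best compromise costs $e^{-cN\sqrt\mu}$, which beats every power of $N$ once $\mu\gg(\ln N/N)^2$. The proof makes this precise with an exponential supermartingale.

### 5.1 One Sink Component or Several

Purity does not determine how time is divided among the pure profiles. For this we need the response graph.

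**Theorem 5.4 (Accuracy).** *Suppose that the response graph has exactly one sink component. Then $\|\sigma-\nu\|_{TV}\to0$ whenever $0<\mu\le N^{-|Z|-1}$. If the game is strict, there is $c>0$ such that $0<\mu\le c(\ln N/N)^2$ suffices.*

*Proof.* Fix $z^*$ in the sink component. Every profile has a path to $z^*$. Let $\mathcal T$ be the largest expected hitting time of $z^*$ under $Q$. By (1), $\mathcal T\le CN^{|Z|-1}$ in general, and $\mathcal T\le C$ in a strict game.

For $Y\subseteq Z$ put $g=1_Y-\nu(Y)$. Let $\phi(z)$ be the expected sum of $g$ along the chain $Q$ started at $z$, before it hits $z^*$. Then $|\phi|\le\mathcal T$, and $\phi-Q\phi=g$ away from $z^*$. The equation also holds at $z^*$, since both sides have $\nu$-mean zero. By Lemma 5.1(c),
$$|\tilde\nu(Y)-\nu(Y)|=|\tilde\nu(\tilde Q-Q)\phi|\le C\mathcal T\lambda\ln N,$$
which tends to zero in both cases. By (3), $\tilde\nu$ is $\sigma$ conditioned on $Z$, so Theorem 5.2 finishes the proof. ∎

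The hypothesis on the graph cannot be dropped, even for strict $2\times2$ games.

**Proposition 5.5.** *Consider the coordination game in which $(A,A)$ pays $(1,W)$, $(B,B)$ pays $(2,2)$, and the other profiles pay zero, under the Fermi rule with $\alpha=1$. For a sufficiently large constant $W$, we have $\nu(B,B)\to1$, but $\sigma(B,B)\to0$ whenever $e^{-N/100}\le\mu=o(1/N)$.*

The embedded chain can leave $(B,B)$ only when an entire population moves against its interest. Two overlapping mutant lineages offer a much cheaper route.

## 6 Applications

- **α-rank.** The α-rank scores are the entries of $\nu$ under the Fermi rule. For a strict game with one sink component, Theorem 5.4 shows that they are the long-run frequencies of large populations with $\mu\le c(\ln N/N)^2$. With several sink components, this interpretation can fail at every polynomial rate $\mu=o(1/N)$.

- **Two-player zero-sum games.** These have a unique sink component (Biggar and Shames, 2022, Theorem 4.9), so polynomially rare mutations always give Accuracy. Theorem 5.3 shows that $\mu\ll1/(N\ln N)$ does not.

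- **Coevolution.** MacPherson et al. (2021) found that coevolution fails to maintain variation in a finite host–parasite model. Theorem 4.1(a) gives a general statement of this kind for pairwise imitation. For any number of populations and any payoffs, the probability that all initial strategies survive has an exponential decay rate at least that of neutral drift.

- **Weakly acyclic games.** In these games every profile has a path of strict arcs to a pure Nash equilibrium (cf. Young, 1993). Arieli and Young (2016) showed that better-reply dynamics with independent shocks can take time exponential in $N$ to approach equilibrium, and obtained fast convergence by adding aggregate shocks. Imitation lies outside their class of dynamics, and needs no aggregate shocks.

**Corollary 6.1.** *In a weakly acyclic game with $\mu=N^{-2}$, the process reaches a pure Nash equilibrium in expected time $O(N)$ from every state.*

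*Proof.* Here $1/\lambda$ and $T^*$ are both $O(N)$. By (1) and Lemma 5.1(c), $\tilde Q(z,z')\ge c$ on every strict arc for large $N$. The expected number of excursions before an equilibrium is reached is therefore bounded. The initial passage to $Z$, and each later wait and excursion, take expected time $O(N)$. ∎

## 7 Conclusions and Open Problems

We have shown that volume preservation survives exactly in finite populations of imitators. Together with induction over faces and the response graph, it determines how rare mutations must be in asymmetric games.

The game in Theorem 5.3 has one payoff tie, which comes from a decision that is not reached when the column player stays out. Such ties are typical of games in extensive form. We have not shown that the threshold remains sharp among strict games, though we expect it to.

**Conjecture 7.1.** *Under the Fermi rule, there is a strict game with one sink component, and a constant $C$, for which Purity fails at $\mu=C(\ln N/N)^2$.*

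Two other questions remain. The first is what should replace the embedded chain when there are several sink components. The second concerns other update rules. Identity (2) requires that a population's own state affect its switching rates only through the factor $n_an_b$. This fails for birth–death updating normalised by mean fitness, which can stabilise mixed equilibria (Traulsen et al., 2005), and our results do not cover that model.

## Appendix A: Proofs

### A.1 Proof of Theorem 4.1(b)

Fix a face $F$ with $d_F\ge1$. Let $G$ be the inverse of $-\mathcal L_0$ on functions vanishing outside $F$.

**Lemma A.1.** *There is $\delta>0$ such that, for all $N$ and all $A\subseteq F$,*
$$\langle1_A,G1_A\rangle\le CN\min\{1,\pi(A)^{1+\delta}\}.$$

*Proof.* Under $\mathcal L_0$ the populations are independent, and each agent copies each other agent at rate $1/(2N)$. In one population, let $K_t$ be the number of initial agents with descendants at time $t$. We use two facts about this model (Kingman, 1982).

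- $K_t$ is a death chain started at $N$, which moves from $k$ to $k-1$ at rate $\binom k2/N$.
- Given $K_t=k$, the ancestors form a uniform $k$-subset of the initial agents. Independently, their family sizes are uniform over the $\binom{N-1}{k-1}$ compositions of $N$ into $k$ positive parts.

Both can be checked directly. The forward equation for the vector of family sizes is solved by giving the same mass $c_k(t)$ to every vector with $k$ non-zero entries, where $2N\dot c_k=-k(k-1)c_k+(N-k)^2c_{k+1}$.

For $k\ge2$, the time taken by $K$ to fall below $k$ is a sum of exponential variables whose means total at most $4N/k$. The inequalities of Minkowski and Markov give $\mathbb P(K_t\ge k)\le r!\,(4N/(kt))^r$ for every integer $r\ge1$. Taking $r=s+1$ and summing over $k$,
$$\mathbb E[K_t^{s-1};K_t\ge2]\le C(N/t)^{s+1}.\tag{5}$$

Consider a population with $s\ge2$ strategies present. Condition on there being $k_a$ ancestors of each type $a$, and $k$ in total. Given positive counts $(m_a)$ can occur at time $t$ only if every $k_a\ge1$. They then have probability
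$$\frac{\prod_a\binom{m_a-1}{k_a-1}}{\binom{N-1}{k-1}}=\frac{N}{\prod_am_a}\cdot\frac{\prod_ak_a}{k}\cdot\frac{\prod_a\binom{m_a}{k_a}}{\binom Nk}\le\frac{N}{\prod_am_a}\,k^{s-1}.$$
By (5), the neutral transition probabilities between states of $F$ satisfy $p_t(n,m)\le C(N/t)^D\pi(m)$, where $D=\sum_{p:s_p\ge2}(s_p+1)\ge3$. Hence
$$\langle1_A,G1_A\rangle\le\int_0^\infty\min\{\pi(A),\,C(N/t)^D\pi(A)^2\}\,dt\le CN\pi(A)^{1+1/D}.$$

It remains to show that $\langle1_F,G1_F\rangle\le CN$. Take $p$ with $s_p\ge2$ and $a\in T_p$. If $\tau_F>t$, then population $p$ has at least two ancestors, one of them of type $a$. So (5) gives $\mathbb P_n(\tau_F>t)\le Cx^p_a(N/t)^3$, and therefore
$$G1_F(n)=\mathbb E_n\tau_F\le CN(x^p_a)^{1/3}.$$
Taking the geometric mean over all such pairs $(p,a)$, we obtain $G1_F\le CN\prod_{p,a}(x^p_a)^\eta$ for some fixed $\eta\in(0,1)$.

The $\pi$-sum of this product factorises into the sums $\sum_{n^p}N^{1-s_p}\prod_a(x^p_a)^{\eta-1}$, and each of these is bounded. Indeed, the largest coordinate is at least $1/s_p$ and is determined by the others, while each other coordinate contributes at most $N^{-1}\sum_{j=1}^N(j/N)^{\eta-1}\le1/\eta$. ∎

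*Proof of Theorem 4.1(b).* Let $v(n)=-\ln\mathbb E_ne^{-\theta\tau_F}$, which is non-negative and vanishes outside $F$. On $F$ we have $e^v\mathcal Le^{-v}=\theta$. Fix $t\ge0$, and put $A=\{v>t\}$, $h=1_A$ and $g=(v-t)_+$. Applying (2) to the functions $he^v$ and $e^{-v}$ gives
$$\theta\pi(A)=\sum_{\text{lines}}w\sum_{i=1}^{M-1}h_i\big[f_+(e^{v_i-v_{i+1}}-1)+f_-(e^{v_i-v_{i-1}}-1)\big].$$
Split each of $f_\pm$ into $\rho$ and the non-negative remainder $f_\pm-\rho$.

For the remainders, convexity gives $h_i(e^{v_i-v_j}-1)\ge h_i(v_i-v_j)\ge g_i-g_j$ for all points $i,j$ of a line. Since $h$ and $g$ vanish at both ends, these lower bounds telescope to zero in each direction.

For the terms with coefficient $\rho$, take adjacent points $i,j$ with $\zeta=v_i-v_j\ge0$. Then $h_i\ge h_j$, so the two terms belonging to this pair satisfy
$$h_i(e^\zeta-1)+h_j(e^{-\zeta}-1)\ge h_i(e^\zeta+e^{-\zeta}-2)\ge h_i\zeta^2\ge(g_i-g_j)^2.$$
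We conclude that $2\rho\,\mathcal E(g)\le\theta\pi(A)$.

Now put $m(t)=\pi(v>t)$ and $I(t)=\int_t^\infty m=\langle1_A,g\rangle$. The Cauchy–Schwarz inequality for the form $\mathcal E$, together with Lemma A.1, gives
$$I^2\le\langle1_A,G1_A\rangle\,\mathcal E(g)\le B^2\min\{m,m^{2+\delta}\},\qquad B=C\sqrt{\theta N}.$$
Thus $-I'=m\ge\max\{(I/B)^2,(I/B)^{2/(2+\delta)}\}$ almost everywhere on $[0,\max v)$. It follows that
$$\max v\le\int_0^\infty\frac{dI}{\max\{(I/B)^2,(I/B)^{2/(2+\delta)}\}}=B\Big(2+\frac2\delta\Big).$$
So $\mathbb E_ne^{-\theta\tau_F}\ge e^{-C\sqrt{\theta N}}$ on every face. The strong Markov property and induction on $d_F$ give the same bound for $\tau$, with $C$ multiplied by $d$.

Finally, taking $\theta=1/N$ shows that $\mathbb P_n(\tau\le CN)\ge c$ for all $n$. Iterating this bound gives $\mathbb E\tau\le CN$. ∎

### A.2 Proof of Theorem 5.3

Let $x$ be the frequency of row $1$. Let $y_X,y_L,y_R$ be the column frequencies, and put $y=y_L+y_R$. Then $U_X=0$, $U_L=\beta(1-4x)$ and $U_R=\beta(4x-3)$. The advantage of row $1$ over row $0$ is $4\beta(y_L-y_R)$.

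Put $\psi(t)=f(\beta t)-f(-\beta t)$ and $\gamma=2\beta f'(0)$. Choose $\beta$ so small that $|\psi(t)-\gamma t|\le\gamma|t|/10$ for $|t|\le4$. Define
$$H=-\tfrac12\ln\big(4x(1-x)\big)-\ln y_X,$$
which is non-negative, and infinite at all pure states. Its derivative along the mean motion due to imitation is
$$(x-\tfrac12)\,\psi\big(4(y_L-y_R)\big)+y_L\psi(1-4x)+y_R\psi(4x-3)\le-\gamma y/2.\tag{6}$$
Indeed, replacing $\psi(t)$ by $\gamma t$ gives exactly $-\gamma y$, with an error of at most $\gamma(2y+3y)/10$.

**Lemma A.2.** *For each $h\ge4$ there are $c_h,C_h>0$ with the following property. Let $N$ be large and $C_h(\ln N/N)^2\le\mu\le1/N$. From any state with $H\le h-1$, the probability that $H$ exceeds $h$ before it is below $2$ is at most $N^3e^{-c_hN\sqrt\mu}\le\frac12$.*

*Proof.* Constants in this proof may depend on $h$. Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac78,1]$. Put
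$$\kappa=c_hN\sqrt\mu,\qquad J=\chi(x)\ln(k_0+n_L)+\chi(1-x)\ln(k_0+n_R),\qquad V=e^{\kappa H-J}.$$
We will choose $k_0$ large, then $c_h\le1$ small, then $C_h$ large. In particular $\ln N\le\kappa\le\sqrt N$.

Let $\mathcal L_\mu$ be the generator with mutation. We claim that $\mathcal L_\mu V\le0$ on $\{2\le H\le h\}$. Since $0\le J\le3\ln N$, optional stopping then gives the stated probability bound, which is at most $\frac12$ for large $C_h$.

On this set $x$, $1-x$ and $y_X$ are bounded below, so each jump has $|\Delta H|\le C/N$. The total jump rate is $O(N)$, and the mutation rate is at most $3$. By (6) and Taylor's theorem, $\mathcal L_\mu H\le-\gamma y/2+C/N$.

For each possible jump, write $q$ for its rate and $j=e^{-\Delta J}-1$. Row jumps change $J$ by $O(\ln N/N)$. Jumps that alter $n_L$ have total rate $O(n_L+1)$ and change $\ln(k_0+n_L)$ by $O(1/(n_L+1))$, and likewise for $R$. Hence $\sum q|j|\le C\ln N$, and
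$$\frac{\mathcal L_\mu V}{V}=\sum q(e^{\kappa\Delta H}-1)(1+j)+\sum qj\le-\frac{\kappa\gamma y}{2}+\frac{C\kappa^2}{N}+\sum qj.\tag{7}$$

*Case 1: $y\ge\frac12$.* The right side of (7) is at most $-\kappa\gamma/4+C\kappa^2/N+C\ln N$. This is negative when $C_h$ and $N$ are large.

*Case 2: $y<\frac12$.* Now $H\ge2$ forces $x(1-x)\le e^{-4}$, so by symmetry we may assume that $x<\frac1{16}$. At this state and its neighbours, $J=\ln(k_0+k)$ with $k=n_L$. The count $k$ rises at rate $bk+\mu(N-k)$ and falls at rate $(b'+2\mu)k$, where $b,b'\in[0,1]$ and
$$b-b'=y_X\psi(1-4x)+y_R\psi(4-8x)\ge\gamma/4.$$
For $k_0$ and $N$ large, it follows that
$$\sum qj=-\frac{bk+\mu(N-k)}{k_0+k+1}+\frac{(b'+2\mu)k}{k_0+k-1}\le-\frac{\gamma k/8+N\mu/2}{k_0+k+1}\le-cN\mu,$$
where the last step uses $N\mu\le1$. The right side of (7) is then at most $(Cc_h^2-c)N\mu$, which is negative for small $c_h$. ∎

*Proof of Theorem 5.3.* Let $\kappa=c_4N\sqrt\mu$, with $c_4$ from Lemma A.2. Fix $\varepsilon\in(0,\frac14]$ with $10\sqrt\varepsilon\le c_4/2$, and put $h=\max\{4,\,1-\frac12\ln(2\varepsilon)\}$. Assume that $\max\{C_4,C_h\}(\ln N/N)^2\le\mu\le1/N$ and that $N$ is large.

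(*Claim:* from $\{H<2\}$, the expected time to reach $Z$ is at least $cN^{-4}e^\kappa$.)

Whenever the process leaves $\{H<2\}$, it enters $\{2\le H\le3\}$. By Lemma A.2, it then passes level $4$ before returning with probability at most $N^3e^{-\kappa}$. The expected number of visits to $\{H<2\}$ before $Z$ is reached is therefore at least $N^{-3}e^\kappa$. Each visit has mean length at least $c/N$.

(*Claim:* an excursion from $(0,X)$ reaches $\{H<2\}$ with probability at least $cN^{-1}e^{-\kappa/2}$.)

With probability $\frac13$ the first mutant is in the row population. Until the next mutation, the number $i$ of agents using row $1$ moves up and down at equal rates $i(N-i)/(2N)$. These rates are at least $i/4$ while $i\le m:=\lceil\varepsilon N\rceil$. Define
$$\phi_i=\sum_{r\ge0}\binom{i}{r+1}\frac{(4\lambda)^r}{r!}.$$
Then $\phi_0=0$, $\phi_1=1$ and $i(\phi_{i+1}-2\phi_i+\phi_{i-1})=4\lambda\phi_i$. So $e^{-\lambda t}\phi$ is a submartingale for this walk, stopped at $0$ or $m$. Hence the walk reaches $m$, before $0$ and before the next mutation, with probability at least $1/\phi_m$. Since $\lambda=3N\mu$ and $m\le2\varepsilon N$,
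$$\phi_m\le m\sum_{r\ge0}\frac{(4\lambda m)^r}{(r!)^2}\le me^{2\sqrt{4\lambda m}}\le Ne^{\kappa/2}.$$
At the state reached, $H\le h-1$. By Lemma A.2, the process continues to $\{H<2\}$ before reaching $Z$ with probability at least $\frac12$.

(*Claim:* $\tilde\nu(0,X)\ge N^{-C}$.)

Along a strict arc the mutant takes over with probability at least $c$. By Lemma 5.1(b) and Markov's inequality, it does so within time $C\ln N$ with probability at least $c/2$. As $\lambda\le3$, no other mutation occurs in that time with probability at least $N^{-3C}$. So $\tilde Q\ge N^{-C}$ on every arc of the cycle (4), after enlarging $C$. The cycle contains all six profiles, and one of them has $\tilde\nu$-mass at least $\frac16$. The claim follows by stationarity.

The first two claims give $\ell(0,X)\ge cN^{-5}e^{\kappa/2}$. With the third claim, (3) and $\lambda\ge1/N$, we obtain
$$\sigma(Z)\le N^{C}e^{-c_4N\sqrt\mu/2},$$
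where $C$ does not depend on $\mu$. This tends to zero once $\mu$ is at least a sufficiently large multiple of $(\ln N/N)^2$. ∎

### A.3 Proof of Proposition 5.5

Take $W\ge1$. Let $x_p$ be the frequency of $A$ in population $p$. The advantages of $A$ over $B$ are $\Delta_1=3x_2-2$ and $\Delta_2=(W+2)x_1-2$. We abbreviate the two equilibria to $AA$ and $BB$.

The chain $Q$ leaves $AA$ with probability at least $ce^{-N}$, and leaves $BB$ with probability at most $Ce^{-2N}$. From each of the other two profiles, it moves to $BB$ with probability at least $c$. Stationarity at $BB$ shows that these two profiles have $\nu$-mass at most $Ce^{-2N}$. Stationarity at $AA$ then gives $\nu(AA)\le Ce^{-N}$. Hence $\nu(BB)\to1$.

(*Claim:* for large $N$, $1-\tilde Q(AA,AA)\le e^{-N/36}$.)

Let $k$ be the total number of agents using $B$. If $1\le k\le N/6$, then $\Delta_1,\Delta_2\ge\frac12$. Imitation then lowers $k$ at rate at least $5k/12$, and raises it at no more than $e^{-1/2}$ times the rate at which it lowers it. Mutation has total rate $o(1)$. So $e^{k/3}$ is a supermartingale in this range. From any $k\le N/12$, the probability of exceeding $N/6$ before reaching $0$ is therefore at most $e^{-N/36}$.

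(*Claim:* for a suitable $W$ and large $N$, $\tilde Q(BB,AA)\ge e^{-N/50}$.)

Put $\delta=1/1000$. After the first mutation at $BB$, the next event is a mutation in the other population with probability at least $N\mu/2$.

Suppose now that the two counts of $A$ differ by at most one, and that the smaller is $i$ with $1\le i\le N/2$. That count rises at rate at least $if(-2)/2$, while the total rate is at most $4i$. So it rises at the next event with probability at least $f(-2)/8>e^{-5}$. Both counts therefore reach $\lceil\delta N\rceil$, without a visit to $Z$, with probability at least $\frac12N\mu\,e^{-N/100}$.

Write $\xi_p=\ln(x_p/(1-x_p))$. The mean dynamic is $\dot\xi_p=\tanh(\Delta_p/2)$. Start it at $(\delta,\delta)$, with common initial value $\xi^0$, and define $T$ by $\xi^0+T\tanh1=\ln5$. Choose $W$ so large that $\Delta_2\ge2$ whenever $\xi_1\ge\xi^0-T$. Since $|\dot\xi_1|\le1$, we get $x_2(T)\ge\frac56$. After time $T$ we have $\Delta_1\ge\frac12$ and $\Delta_2\ge2$, so both frequencies exceed $0.99$ at some finite time.

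On bounded time intervals, the process converges uniformly in probability to its mean dynamic (Kurtz, 1970). With probability tending to one, it therefore reaches $k\le N/12$ without visiting $Z$, and then reaches $AA$ by the supermartingale bound above. Hence $\tilde Q(BB,AA)\ge\frac14N\mu\,e^{-N/100}\ge e^{-N/50}$.

Finally, stationarity of $\tilde\nu$ at $AA$ gives $\tilde\nu(BB)\,\tilde Q(BB,AA)\le1-\tilde Q(AA,AA)$. By (3) and the two claims,
$$\sigma(BB)\le\tilde\nu(BB)\le e^{N/50-N/36}\to0.\qquad\blacksquare$$
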